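\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\title{Singular Fano 3-folds in the World of Null-A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abban, Cheltsov, Kishimoto and Mangolte proved that, outside eight deformation families, a smooth Fano 3-fold on which a finite abelian group acts without fixed points is K-polystable. We extend this to terminal Gorenstein $G\QQ$-factorial singularities. The same eight families account for all K-unstable 3-folds. Strictly K-semistable ones now exist, and they are confined to three further families. For arbitrary isolated canonical Gorenstein singularities, we show that K-instability is always caused by an invariant surface $\PP^1\times\PP^1$ of anticanonical degree at most $6$. The same results hold for Fano 3-folds without rational points.
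\end{abstract}

\maketitle

\section{Introduction}

A variety satisfies Condition~$(\mathbf{A})$ of \cite{CTZ} when no finite abelian group acts on it without fixed points. Abban, Cheltsov, Kishimoto and Mangolte discovered that the failure of this condition tends to make a Fano variety K-polystable. In \cite{ACKM2} they proved this for all del Pezzo surfaces with quotient singularities, and for smooth Fano 3-folds outside eight families. Earlier they had obtained the same results for varieties without rational points \cite{ACKM1}, and later they determined which families of smooth Fano 3-folds satisfy the condition \cite{ACKM3}.

Their two-dimensional theorem allows singularities, while the three-dimensional one does not. Its proof runs through the $105$ families and draws on what is known about the K-stability of each. However, the Fano 3-folds produced by the equivariant Minimal Model Program have terminal $G\QQ$-factorial singularities, and there is no comparable body of results for them. In this paper we treat the Gorenstein ones by a uniform argument.

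\subsection{Main Result}
A terminal Gorenstein Fano 3-fold has unobstructed deformations and is smoothable \cite{Namikawa}. We assign it to the Mori--Mukai family of its smoothing.

\begin{mtheorem}
Let $X$ be a complex Fano 3-fold with terminal Gorenstein singularities, and let $G\subset\mathrm{Aut}(X)$ be a finite group such that $X$ is $G\QQ$-factorial. Suppose that some abelian subgroup of $G$ fixes no point of $X$, and that $X$ is not K-polystable. Then either $X$ is a singular K-semistable member of one of Families \textnumero 1.14, \textnumero 2.25, \textnumero 4.2, or $X$ is one of the following K-unstable 3-folds:
\begin{enumerate}
\item $\PP^1\times\mathbb{F}_1$;
\item $\PP^1\times S_7$, where $S_d$ denotes a smooth del Pezzo surface of degree $d$;
\item a smooth quadric blown up along a reduced curve of degree $(2,2)$ in a smooth hyperplane section;
\item $\PP(\OO\oplus\OO(1,1))$ over $\PP^1\times\PP^1$;
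\item $(\PP^1)^3$ blown up along a smooth curve of degree $(0,1,1)$;
\item $\PP^3$ blown up along a line;
\item the 3-fold $(6)$ blown up along two curves contracted to points of $\PP^3$;
\item the 3-fold $(7)$ blown up along the preimage of a line disjoint from the first one.
\end{enumerate}
\end{mtheorem}

For smooth $X$ this is the main theorem of \cite{ACKM2}, which our proof does not use. We deduce the Main Theorem from a statement that needs neither factoriality nor terminality.

\begin{theorem}
\label{thm:isolated}
Let $X$ be a complex Fano 3-fold with isolated canonical Gorenstein singularities, and let $G\subset\mathrm{Aut}(X)$ be a finite group with an abelian subgroup that fixes no point of $X$. If $X$ is not K-polystable, then at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\delta(X)$ is computed by a $G$-invariant surface $S\subset X$ such that $S\simeq\PP^1\times\PP^1$ and $-K_X|_S$ has degree $(1,1)$, $(1,2)$ or $(1,3)$;
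\item $X$ is singular and K-semistable, and $(-K_X)^3\in\{28,32\}$.
\end{enumerate}
\end{theorem}

The next result extends \cite[Theorem~B]{ACKM1} in the same way.

\begin{theorem}
\label{thm:pointless}
The Main Theorem and Theorem~\ref{thm:isolated} hold for the geometric model of a Fano 3-fold $X$ over a field $\Bbbk$ of characteristic zero with $X(\Bbbk)=\varnothing$. Here ``$G\QQ$-factorial'' is replaced by ``$\QQ$-factorial over $\Bbbk$'', and ``$G$-invariant'' by ``defined over $\Bbbk$''.
\end{theorem}

If $\mathrm{rk}\,\mathrm{Cl}(X)^G=1$ and $\mathrm{rk}\,\mathrm{Pic}(X)>1$, then $X$ belongs to none of the eleven families in the Main Theorem, by \cite{ProkhorovG}. This gives the following consequence.

\begin{corollary}
Let $X$ be a terminal Gorenstein Fano 3-fold with $\mathrm{rk}\,\mathrm{Cl}(X)^G=1$, where $G$ is a finite group with an abelian subgroup that fixes no point of $X$. Then $X$ is K-semistable. It is K-polystable unless it is a singular intersection of two quadrics.
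\end{corollary}

In Section~\ref{sec:examples} we construct strictly K-semistable examples in all three new families. We also show that the Main Theorem fails without the Gorenstein or the $G\QQ$-factorial hypothesis, and that Theorem~\ref{thm:isolated} fails for non-isolated singularities. We do not enumerate the 3-folds in Theorem~\ref{thm:isolated}(i) beyond those covered by the Main Theorem.

\subsection{Plan of the proof}
As in \cite{ACKM1,ACKM2}, we start with an invariant divisor $F$ over $X$ that computes $\delta(X)$. Its centre is a curve or a surface. We then study the degeneration $X_0$ induced by $F$, which has the same $\delta$-invariant by \cite{BLZ}. We describe $X_0$ through its quotient by $\Gm$, in the spirit of \cite{AH}.

Section~\ref{sec:curve} treats the case where the centre is a curve. All orbits on this curve have even length, and we show that this forces a two-dimensional torus to act on $X_0$, apart from a few explicit cases. In Section~\ref{sec:surface} we use the torus to move $F$ to a surface in $X$, which reduces the problem to Fujita's divisorial stability \cite{KFujita}. We identify this surface, and then identify $X$.

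\section{Preliminary results}

We first reduce to the arithmetic setting by twisting, as in \cite{DR,ACKM3}.

\begin{lemma}
It is enough to prove Theorem~\ref{thm:pointless}, with a surface $S$ such that $h^0(\OO_X(S))=1$.
\end{lemma}

\begin{proof}
Let $W$ be a faithful representation of $G$, set $\Bbbk=\mathbb{C}(W)^G$, and let $Y=X_{\mathbb{C}(W)}/G$. A $\Bbbk$-point of $Y$ is an equivariant rational map $W\dashrightarrow X$. By \cite[Proposition~A.2]{RY}, such a map gives a fixed point for every abelian subgroup of $G$. So $Y(\Bbbk)=\varnothing$. The Galois group acts on $\mathrm{Cl}(Y_{\bar\Bbbk})=\mathrm{Cl}(X)$ through $G$. Hence $Y$ is $\QQ$-factorial if $X$ is $G\QQ$-factorial, and a surface in $Y$ that does not move comes from a $G$-invariant surface in $X$. The other conclusions are not affected by an extension of algebraically closed fields.
\end{proof}

Until Section~\ref{sec:examples}, $X$ is a Fano 3-fold over $\Bbbk$ with isolated canonical Gorenstein singularities and $X(\Bbbk)=\varnothing$. We work over $\bar\Bbbk$, and \emph{invariant} means defined over $\Bbbk$. Set $L=-K_X$. For a prime divisor $F$ over $X$, recall that
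$$
S_X(F)=\frac{1}{L^3}\int_0^\infty\vol(L-uF)\,du,\qquad \delta=\delta(X)=\inf_F\frac{A_X(F)}{S_X(F)}.
$$
Any two filtrations admit a common compatible basis \cite[Lemma~3.1]{AZ}. Thus, for distinct surfaces $S,S'\subset X$, there are basis type divisors $D_m\sim_\QQ L$ such that
\begin{equation}
\label{eq:basis}
D_m\geqslant\big(S_X(S)-o(1)\big)S+\big(S_X(S')-o(1)\big)S',\qquad \limsup\ord_F(D_m)\leqslant S_X(F)\ \text{ for all }F.
\end{equation}

\begin{theorem}
\label{thm:minimizer}
If $X$ is not K-polystable, then $\delta\leqslant1$ and $\delta$ is computed by an invariant prime divisor over $X$ \textup{\cite{Zhuang,LXZ,BHLX}}. If $\delta\leqslant1$ and a valuation $v$ computes $\delta$, then $R=\mathrm{gr}_v\bigoplus_m H^0(X,mL)$ is finitely generated \textup{\cite[Theorem~1.1]{LXZ}}. If moreover $v$ is divisorial, then $X_0=\Proj R$ is a klt Fano variety with $\delta(X_0)=\delta$ \textup{\cite[Theorem~1.1]{BLZ}}.
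\end{theorem}

\begin{lemma}
\label{lem:volume}
Let $Y$ be a K-semistable Fano 3-fold. If $(-K_Y)^3>32$, then all $\QQ$-Cartier Weil divisors on $Y$ are Cartier. If $(-K_Y)^3\geqslant38$, then $Y$ is smooth. If $(-K_Y)^3\geqslant44$, then $Y$ is K-polystable.
\end{lemma}

\begin{proof}
The local volume of every point of $Y$ is at least $\frac{27}{64}(-K_Y)^3$ by \cite{Liu}. It equals $27$ at a smooth point and is at most $16$ at a singular point \cite{LX}. A quasi-\'etale cover multiplies it by the degree \cite{XZ}. This gives the first two assertions. In the last case, $Y$ and its K-polystable degeneration are both smooth, and every family of degree at least $44$ has only one smooth member \cite{IP}.
\end{proof}

\section{Fano 3-folds destabilized along a curve}
\label{sec:curve}

Suppose that $\delta\leqslant1$ is computed by an invariant prime divisor $F$ whose centre is a curve $Z$. Let $R=\bigoplus R_{m,i}$ and $X_0$ be as in Theorem~\ref{thm:minimizer}. We always take $m$ sufficiently divisible. The curve $Z=\Proj\bigoplus R_{m,0}$ is normal, and it is dominated by the rationally connected variety $X_0$. So $Z$ is a pointless conic, and
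\begin{center}
\emph{every Galois orbit in $Z$ has even length.}
\end{center}
In particular, $d=L\cdot Z\geqslant2$.

Let $\KK=\bar\Bbbk(Z)$. Since $X$ is smooth at a general point of $Z$ and $X_0$ is klt, $F$ is given by a plt blowup of a smooth surface germ over $\KK$. Such a blowup is a weighted blowup \cite[Proposition~6.2.6]{ProkhorovL}. Thus $\mathrm{gr}_F\OO_{X,Z}=\KK[y_1,y_2]$, where $y_1$ and $y_2$ have coprime degrees $a$ and $b$. Set $n=a+b=A_X(F)$.

A \emph{form of weight $u$} is a non-zero element $f\in R_{m,mu}$. It is a homogeneous polynomial in $\KK[y_1,y_2]$, and we identify it with the section $f\cdot(\omega\wedge dy_1\wedge dy_2)^{-m}$ of $-mK_{X_0}$, where $\omega$ is a rational $1$-form on $Z$. We always write $x=u-n$. The goal of this section is the following result.

\begin{proposition}
\label{prop:curve}
At least one of the following holds:
\begin{enumerate}[\rm(a)]
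\item $X$ is K-polystable;
\item $X$ is singular, K-semistable, and of degree $28$ or $32$; if $X$ is terminal, it belongs to one of Families \textnumero 1.14, \textnumero 2.25, \textnumero 4.2;
\item one can choose invariant $y_1,y_2$ such that every monomial of a form is again a form, and if $a=b=1$, there is a marked curve in the sense of Section~\ref{sub:models}.
\end{enumerate}
\end{proposition}

\subsection{Divisors on the degeneration}
The surface $F$ is ruled over $Z$, and $\ell$ will denote a general fibre on any of its models. Horizontal curves $P$ correspond to irreducible homogeneous polynomials $q_P$. Set $m_P=a$ for $P=\{y_2=0\}$, $m_P=b$ for $P=\{y_1=0\}$, and $m_P=1$ otherwise.

For a $\Gm$-stable prime divisor $w$ on $X_0$, let $o_w(f)$ be its multiplicity in $\frac1m\mathrm{div}(f)$. A homogeneous polynomial is a form exactly when all these numbers are non-negative. We identify $w$ with its valuation. There are three kinds of such divisors.
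\begin{itemize}
\item The closure $D_P$ of $\{q_P=0\}$. Its multiplicity is $e_P(f)=\frac1m\ord_{q_P}(f)$.
\item The \emph{outer} divisors, which are the remaining ones that are trivial on $\KK$. Forms of weight zero vanish on them. Here $w=c_1\ord_{q_P}-c_2\deg$ for some $P$, with $c_1\geqslant0$ and $c_2>0$, so that
\begin{equation}
\label{eq:outer}
o_w(f)=1+c_1\big(e_P(f)-1\big)-c_2x.
\end{equation}
If $m_P=1$, then $c_1$ and $c_2$ are coprime integers. If $c_1=0$, then $c_2=1$.
\item The \emph{vertical} divisors, with $w|_\KK=\mu(w)\ord_p$ for a point $p\in Z$. There is at least one over each $p$, because $X_0\dashrightarrow Z$ is regular near $Z\subset X_0$.
\end{itemize}

Fix a homogeneous rational function $\chi$ of degree one and a rational $2$-form $\eta$ on $F$. Write the section $f$ as $\varphi\chi^{mx}(\eta\wedge d\chi/\chi)^{-m}$ with $\varphi\in\bar\Bbbk(F)$. If $w$ restricts to $\iota\ord_C$ for a curve $C$ on a smooth model of $F$, then
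\begin{equation}
\label{eq:order}
o_w(f)=1+\iota\Big(\tfrac1m\ord_C\varphi-\ord_C\eta-1\Big)+x\,w(\chi).
\end{equation}
For $w=D_P$ we have $\iota=m_P$.

Let $\Sigma$ be the closure of a general fibre of $X_0\dashrightarrow Z$. We call $o_\Sigma(f)$ the \emph{height} of $f$. There is a form of weight $0$ and height $d$. A form is \emph{good} if its weight is $n$ and $e_P(f)\leqslant1$ for all $P$.

\begin{lemma}
\label{lem:cbf}
If there is a good form of height $z$, then $z+\sum_p(1-1/\mu_p)\leqslant2$, where $\mu_p$ is the largest value of $\mu(w)$ over $p$.
\end{lemma}

\begin{proof}
On a smooth model of $F$, the divisor $B=\frac1m\mathrm{div}\varphi-\mathrm{div}\eta$ satisfies $K+B\sim_\QQ0$. By \eqref{eq:order}, its horizontal coefficients are $1-(1-e_P)/m_P\in[0,1]$, and the log canonical threshold of the fibre over $p$ is at most $(1-o_w(f))/\mu(w)$ for every $w$ over $p$. So the discriminant on $Z$ has degree at least $z+\sum(1-1/\mu_p)$. This degree is at most $2$, since the moduli part in the canonical bundle formula is nef \cite{Kawamata97}.
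\end{proof}

\subsection{A convex body}
The Cox ring of $X_0$ is finitely generated \cite{BCHM}. So the pairs $(u,z)$ such that there is a form of weight $u$ and height at least $z\geqslant 0$ are the rational points of a polygon. The minimum $e_P(u,z)$ of $e_P$ on such forms is a convex piecewise linear function, and it is zero for all but finitely many $P$. Let $\Psi(u,z)$ be the moving part of these forms, which is a nef $\QQ$-divisor on a smooth model of $F$. Set $\rho(u,z)=\Psi(u,z)\cdot\ell$. Then $\rho$ is non-increasing in $z$, and $\rho(u,0)=u/ab$ for small $u$.

By the theory of Okounkov bodies \cite{LM}, $\rho$ is concave and $\Psi(u,z)^2=2\int_z^\infty\rho(u,z')\,dz'$. Consider the convex body
$$
\Omega=\{(u,y,z)\mid0\leqslant y\leqslant\rho(u,z)\}=\{(u,y,z)\mid(u,y)\in\Pi,\ 0\leqslant z\leqslant H(u,y)\},
$$
where $\Pi$ is its base and $H$ is concave. It contains $(0,0,d)$, and $L^3=6\vol(\Omega)$. Its barycentre $(\bar u,\bar y,\bar z)$ has $\bar u=S_X(F)=n/\delta$. Let $T$ and $z_{\max}$ be the maxima of $u$ and $z$ on $\Omega$. Then $\bar z\geqslant z_{\max}/4\geqslant d/4$, and the first inequality is strict unless $\Omega$ is a pyramid over $\Pi$. Set
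\begin{equation}
\label{eq:c}
c=2\delta\bar z+(1-\delta)d\geqslant\tfrac12\delta z_{\max}+(1-\delta)d\geqslant1.
\end{equation}

\begin{lemma}
\label{lem:key}
There is a good form of height at least $z$ for every rational $z\leqslant c$. In particular, $c\leqslant2$.
\end{lemma}

\begin{proof}
Sections of the nef divisor $Q_{u,z}=\Psi(u,z)+z\ell$ are forms of weight $u$ with $e_P\geqslant e_P(u,z)$, and
$$
Q_{u,z}^2=2\int_z^\infty\rho(u,z')\,dz'+2z\rho(u,z)=2\int_{H(u,y)\geqslant z}H\,dy.
$$
Now $S_{X_0}(D_P)$ is $3/L^3$ times the integral over $u$ and $s$ of the volume of the forms of weight $u$ with $e_P\geqslant s$. Together with Jensen's inequality, this gives
\begin{equation}
\label{eq:jensen}
\frac1\delta\geqslant S_{X_0}(D_P)\geqslant\frac{\int_\Pi e_P(u,H)\,H}{\int_\Pi H}\geqslant e_P\Big(\frac n\delta,2\bar z\Big).
\end{equation}
Since $e_P(0,d)=0$, convexity gives $e_P(n,c)\leqslant1$ for all $P$. So a general form of weight $n$ and height at least $z$ is good. Then $c\leqslant2$ by Lemma~\ref{lem:cbf}.
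\end{proof}

\begin{lemma}
\label{lem:T}
If $T\leqslant n+1$, then $X$ is K-polystable.
\end{lemma}

\begin{proof}
Set $H_0=H(0,0)\geqslant d$. Since $c\leqslant2\leqslant d$, we have $2\bar z\leqslant d\leqslant H_0$. Parametrize a segment from the origin to the boundary of $\Pi$ by $\lambda\in[0,1]$. On it, $u\leqslant\lambda T$ and $(H-H_0)/\lambda$ is non-increasing. Hence $\int_0^1(\lambda-\frac34)(H-H_0)\lambda\,d\lambda\leqslant0$, and
$$
\int_0^1\Big(\lambda-\frac23\Big)H\lambda\,d\lambda\leqslant\frac1{12}\int_0^1(H-H_0)\lambda\,d\lambda\leqslant\frac1{12H_0}\int_0^1(H-H_0)H\lambda\,d\lambda.
$$
Integrating over all segments, we get $\bar u/T-\frac23\leqslant(2\bar z-H_0)/(12H_0)\leqslant0$. So $T\geqslant3n/(2\delta)$.

If $T\leqslant n+1$, then $n=2$, $\delta=1$, and equality holds throughout. This means that $H\equiv d=2$ and $\Pi=\{0\leqslant y\leqslant u\leqslant3\}$. So $L^3=54$, and Lemma~\ref{lem:volume} applies.
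\end{proof}

If $a=b=1$, $d=2$, and $X$ is smooth along $Z$, then $\Psi(u,0)^2=4u$ for small $u$. Whenever we arrive at case (b) below, we will have $\Psi(u,0)^2=4u-u^2$ instead, so that $X$ is singular.

\begin{lemma}
\label{lem:pyramid}
If there is no good form of height greater than $1$, then \textup{(b)} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}, we have $c=1$. So $\delta=1$, $d=2$, and $\Omega$ is the pyramid over $\Pi$ with apex $(0,0,2)$. Then $L^2\cdot\Sigma=2\,\mathrm{area}(\Pi)=L^3/2$ on $X_0$. As $-K_{X_0}-2\Sigma$ is effective, we get $-K_{X_0}\sim_\QQ2\Sigma$. In particular, there are no outer divisors, and
$$
e_P(u,z)=\Big(1-\frac z2\Big)e_P\Big(\frac u{1-z/2},0\Big).
$$
The barycentre of $\Pi$ has $u=4n/3$. So $T\geqslant2n$, with equality only if $\Pi=\{0\leqslant aby\leqslant u\leqslant2n\}$.

Suppose that $T>2n$. Then $(n,1)$ is an interior point of the domain of the functions $e_P$. By assumption, $e_P(n,1)=1$ for some $P$, so equality holds throughout \eqref{eq:jensen}. Let $u_1>0$ be the largest $u$ with $\rho(u,0)=u/ab$. The values of $u/(1-H/2)$ on $\Pi$ fill $[u_1,T]$. Equality in Jensen's inequality shows that $e_P(u,0)$ is affine on this interval. It vanishes at $u_1$ and equals $2$ at $2n$.

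Now consider the middle inequality in \eqref{eq:jensen}. If $e_{P'}\not\equiv0$ for another curve $P'$, then for an open set of pairs $(u,z)$ we could replace $Q_{u,z}$ by $Q_{u,z}+\epsilon P'$, which has larger volume. If $\rho(T,0)>0$, then $Q_{u,z}-\epsilon P$ would be big for the largest possible $z$. In both cases the inequality would be strict. Hence $P$ is the only curve with $e_P\not\equiv0$, and $\Pi$ is a triangle with vertices over $0$, $u_1$, $T$. So $u_1+T=4n$ and $e_P(T,0)=4$. Every form of weight $T$ is therefore a multiple of $q_P^{4m}$ by an element of $\KK$. The largest height of such a form is zero, which gives
$$
2+4\sum_{p\in Z}\ \min_{w\text{ over }p}\frac{w(q_P)}{\mu(w)}=0.
$$
The curve $P$ is invariant, so we may choose $q_P$ invariant. Then the terms of the sum are constant on Galois orbits. They lie in $\frac12\mathbb{Z}$, because $\mu_p\leqslant2$ by Lemma~\ref{lem:cbf}. So the sum is an integer, which is a contradiction.

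Thus $T=2n$ and $L^3=8n^2/ab$. If $a\ne b$, then $\Sigma$ is Cartier by Lemma~\ref{lem:volume}, whereas $\Sigma^3=n^2/ab$ is not an integer. So $a=b=1$, $L^3=32$, and $\Psi(u,0)^2=4u-u^2$ on $[0,4]$.

It remains to identify $X$ when it is terminal. Let $U\subset X_0$ be the open set on which some form of weight zero does not vanish. It meets every divisor. So, on the normal surface $F=(U\setminus Z)/\Gm$, we have $R_{m,mu}=H^0(m(2\ell+uN))$ for a $\QQ$-divisor $N$ such that $N\cdot\ell=1$ and $-K_F-2\ell-2N$ is effective. For $u\leqslant4$, the volume of $2\ell+uN$ equals its self-intersection, so this divisor is nef. Hence $2\ell+4N\sim_\QQ d'C$ for a general fibre $C$ of a morphism $F\to\PP^1$. We have $d'\,\ell\cdot C=4$ and $\ell\cdot C=(2\ell+2N)\cdot C\leqslant2$, so $d'$ is an even integer.

Forms of the top weight $4$ are the sections of $mL$ with multiplicity $4m$ along $Z$. They have no common divisor on $X_0$, hence none on $X$. So $L\sim_\QQ d'\Phi$ for a member $\Phi$ of a pencil on $X$. The divisor $\Phi$ is Cartier by \cite[Lemma~5.1]{Kawamata88}. Therefore $X$ is a del Pezzo 3-fold of degree $4$, that is, an intersection of two quadrics.
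\end{proof}

\subsection{Ruled models}
\label{sub:models}
From now on we assume that $T>n+1$ and that there is a good form $f_*$ of height greater than $1$. Then $c_1>0$ in \eqref{eq:outer}. Since orbits have length at least two, Lemma~\ref{lem:cbf} gives $\mu_p=1$ for all $p$.

Thus each vertical divisor over $p$ restricts to the fibre of a $\PP^1$-bundle birational to $F$. Near $p$, such bundles are the vertices of a tree whose edges are elementary transformations. Let $V_p$ be the finite set of vertices given by vertical divisors.

A \emph{model} $\mathbf{w}$ is a choice of one vertical divisor $w_p$ over each $p$. It determines a $\PP^1$-bundle $\mathbf{P}\to Z$. We call it \emph{admissible} if $w_p$ and $w_{p'}$ are conjugate whenever $p$ and $p'$ are. Set $\Delta=\sum(1-1/m_P)P$ and $D_f=\sum e_P(f)P/m_P$. By \eqref{eq:order}, there is a $\QQ$-divisor $N$ on $\mathbf{P}$, with coefficients $w(\chi)/\iota$, such that
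\begin{align}
\label{eq:class}
D_f+h_{\mathbf w}(f)\ell&\equiv-K_{\mathbf P}-\Delta+xN,&&\text{where }h_{\mathbf w}(f)=\textstyle\sum_po_{w_p}(f),\\
\label{eq:nu}
P/m_P&\equiv\deg(q_P)N+\nu_P\ell,&&\text{where }\nu_P=-\textstyle\sum_pw_p(q_P).
\end{align}
Taking $f$ of weight zero, we get $-K_{\mathbf P}-\Delta-nN\equiv d_{\mathbf w}\ell$ for an integer $d_{\mathbf w}\geqslant d\geqslant2$. On an admissible model, $d_{\mathbf w}$ is even, and so is $\nu_P$ for an invariant, possibly reducible, curve $P$.

Suppose that a polynomial $f$ satisfies the conditions imposed by the outer divisors and that $\min_{\mathbf w}h_{\mathbf w}(f)\geqslant0$. Then this minimum is the largest height of a form in $\KK f$.

Let $B$ be the average of the conjugates of $\Delta+D_{f_*}$. Its coefficients lie in $[0,1]$. On every model,
\begin{equation}
\label{eq:B}
K_{\mathbf P}+B+h\ell\equiv0\quad\text{with }h>1.
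\end{equation}
The same relation defines a number $h$ for any $\PP^1$-bundle birational to $F$ over $Z$. If $\sigma$ is a section with coefficient $\theta$ in $B$, then
\begin{equation}
\label{eq:adj}
h=2+(1-\theta)\sigma^2-(B-\theta\sigma)\cdot\sigma.
\end{equation}

We call $P$ \emph{marked} if $m_P=1$ and $e_P(n+1,0)\geqslant1$. We call $P$ \emph{distinguished} if it is marked or $m_P>1$. By \eqref{eq:outer}, outer divisors occur only at distinguished curves. Since $\rho(n+1,0)>0$, the marked curves have total degree less than $(n+1)/ab$ over $Z$. Hence \emph{the distinguished curves have total degree at most two.}

We will use the following fact twice. If $-K_{\mathbf P/Z}$ is big, then $\mathbf P$ has a negative section, and this section has coefficient at least $1$ in every effective $\QQ$-divisor of class $-K_{\mathbf P/Z}$.

Let $\sigma$ be an invariant section. A step \emph{away from $\sigma$} is an elementary transformation at a point outside $\sigma$. It raises $\sigma^2$ by one, and such steps partially order each tree. If $V_p$ is totally ordered, let $v_p$ be its last vertex. Otherwise, let $v_p$ be the first vertex at which the paths from $\sigma$ to $V_p$ branch. These vertices define a $\PP^1$-bundle $\mathbf P_\sigma$ over $\Bbbk$.

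\begin{lemma}
\label{lem:branch}
If $\sigma^2\leqslant-2$ on $\mathbf P_\sigma$, then every $V_p$ is totally ordered.
\end{lemma}

\begin{proof}
On $\mathbf P_\sigma$ we have $h\leqslant2\theta$ by \eqref{eq:adj}. An elementary transformation at a point where $B$ has multiplicity $e$ adds $e-1$ to $h$, and these multiplicities do not increase along a path. At a branching vertex, one of the branches has $e\leqslant1-\theta/2$, because $(B-\theta\sigma)\cdot\ell=2-\theta$. If branching occurs, it occurs over at least two points. Following such branches, we reach a model with $h\leqslant\theta\leqslant1$. This contradicts \eqref{eq:B}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:curve}}
If no distinguished curve is an invariant section, then $a=b=1$, and the marked curves either form one orbit of degree two or do not exist. So the next three lemmas cover all cases.

\begin{lemma}
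If some invariant section is distinguished, then \textup{(c)} holds.
\end{lemma}

\begin{proof}
It is enough to find invariant sections $\sigma_1,\sigma_2$ that include all distinguished curves and are disjoint on every model. Indeed, let $y_i$ be an invariant equation of $\sigma_i$. Then all vertical and outer divisors are monomial valuations in $y_1,y_2$, which gives (c). Write $\nu_i=\nu_{\sigma_i}$. If $b=1$, then \eqref{eq:nu} gives
\begin{equation}
\label{eq:d}
d_{\mathbf w}=2-\sigma_2^2+n\nu_2.
\end{equation}

\emph{Suppose that there is only one distinguished curve.} We may assume that it is $\sigma_2$ and that $b=1$. If $\sigma_2^2>0$ on an admissible model, then $\nu_2\geqslant2$ by \eqref{eq:d}. For $x=1$, the class \eqref{eq:class} equals
$$
(1+2/a)\sigma_2+(2-\sigma_2^2-\nu_2)\ell.
$$
If $a=1$, subtract from it the marked curve $\sigma_2$. In either case we have a big class, and adding a non-negative combination of $\sigma_2$ and $\ell$ turns it into $-K_{\mathbf P/Z}$. So $\mathbf P$ has a negative section and this section is marked, which is a contradiction.

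Thus $\sigma_2^2\leqslant0$ on all admissible models. If some $V_p$ were not totally ordered, we would have $\sigma_2^2\leqslant-2$ on $\mathbf P_{\sigma_2}$, contrary to Lemma~\ref{lem:branch}. So $\mathbf P_{\sigma_2}$ comes from an admissible model. Its sections disjoint from $\sigma_2$ form a non-empty affine space over $\Bbbk$, so one of them is invariant. We take it as $\sigma_1$. It is disjoint from $\sigma_2$ on every model.

\emph{Suppose that there are two distinguished sections $\sigma_1,\sigma_2$.} Both are invariant. Set $\kappa=\sigma_1\cdot\sigma_2$ and $\nu=(\nu_1,\nu_2)$. By \eqref{eq:class} and \eqref{eq:nu}, for $f=y_1^{ms}y_2^{mt}$ we have
\begin{equation}
\label{eq:monomial}
h_{\mathbf w}(f)=2-\kappa-\nu_1(s-1)-\nu_2(t-1).
\end{equation}
In particular, $\nu_1+\nu_2\geqslant\kappa$. Suppose that the two sections meet on some model. Then $\kappa\geqslant2$ on an admissible model.

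Write $ai+bj=1$ with $1\leqslant i\leqslant b$, and set $\xi=(i,j)$ and $\xi'=(i-b,j+a)$. Every form of weight $n+1$ has $e_{\sigma_1}\geqslant1+i-b$ and $e_{\sigma_2}\geqslant1+j$, since each of these bounds is either vacuous or says that the section is marked. Removing these fixed parts, we obtain the big class
$$
M\equiv\sigma_1+(2-\kappa-\nu\cdot\xi)\ell\equiv\sigma_2+(2-\kappa-\nu\cdot\xi')\ell.
$$
As $(1,1)$ is a positive combination of $\xi$ and $\xi'$, one of the even numbers $\nu\cdot\xi$ and $\nu\cdot\xi'$ is at least $2$. By symmetry, we may assume that it is the first. Then $M\cdot\sigma_2\leqslant0$, so $\sigma_2^2<0$.

Let $\theta_1,\theta_2$ be the coefficients of $\sigma_1,\sigma_2$ in $B$. By \eqref{eq:adj}, we have $\theta_1\kappa<1$. So $\theta_1<\frac12$, which forces $b=1$ and $\xi'=(0,1)$. Since $M$ is big and $\sigma_2^2<0$, we get $\nu_2\leqslant-2$. Then $\sigma_2^2\leqslant-4$ by \eqref{eq:d}, and $\theta_2>\frac34$ by \eqref{eq:adj}. As $B$ does not depend on the model, the roles of the two sections do not depend on it either. Hence $\sigma_2^2\leqslant-4$ on every admissible model with $\kappa>0$.

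Steps away from $\sigma_2$ do not decrease $\kappa$. So we may assume that each $w_p$ gives a maximal vertex of $V_p$. By Lemma~\ref{lem:branch}, all $V_p$ are totally ordered. Therefore $\sigma_2^2\leqslant-4$ on all models, and $f=y_2^{mn}$ has $h_{\mathbf w}(f)=2-\sigma_2^2\geqslant6$ for all $\mathbf w$.

This polynomial satisfies the outer conditions at $\sigma_2$, because $f_*$ does. It also satisfies those at $\sigma_1$, because $\theta_1<\frac12$ forces $c_1=1$ in \eqref{eq:outer}. So $z_{\max}\geqslant6$, and $c>2$ by \eqref{eq:c}. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{lemma}
If $a=b=1$ and the marked curves form one orbit $C$ of degree two, then \textup{(a)} or \textup{(b)} holds.
\end{lemma}

\begin{proof}
First, no invariant section $\sigma$ is negative on an admissible model. Otherwise $\sigma^2\leqslant\min\{-2,2\nu_\sigma\}$ by \eqref{eq:d}. Then $(-K_{\mathbf P}+N-\sigma)\cdot\sigma=\sigma^2+2-\nu_\sigma\leqslant0$, so $\sigma$ would be marked.

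Set $\kappa=p_a(C)+1\geqslant0$. Then $-K_{\mathbf P}\equiv C+(2-\kappa)\ell$ and $d_{\mathbf w}=2-\kappa+\nu_C$, so $\kappa$ is even on admissible models. Suppose that $\kappa\geqslant2$ on one of them. The big class $-K_{\mathbf P}+N-C$ is then $-\frac12K_{\mathbf P/Z}$ minus a non-negative multiple of $\ell$. So $\mathbf P$ has a negative section $\sigma$, and $D_f\geqslant C+\frac12\sigma$ for all forms of weight $3$. The same holds for another section conjugate to $\sigma$, which contradicts $\rho(3,0)>0$.

Hence $C$ consists of two sections that are disjoint on every model. We take them as $\{y_1=0\}$ and $\{y_2=0\}$. They are swapped by the Galois group. As before, $R$ is spanned by monomials.

For $y_1^{ms}y_2^{mt}$, use the coordinates $x=s+t-2$ and $r=t-s$. By \eqref{eq:monomial} and \eqref{eq:outer}, each model and each outer divisor imposes a condition
$$
\gamma-\tfrac12(\alpha x+\beta r)\geqslant0,
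$$
where $\alpha\geqslant0$ and $\beta$ are integers of the same parity. For a model, $\gamma=2$ and $\alpha=d_{\mathbf w}-2$. For an outer divisor, $\gamma=1$ and $\beta\ne0$. Together with $|r|\leqslant2+x$, these conditions define a polygon $\Lambda$ that is symmetric in $r$. Let $h(x,r)$ be the minimum of the left hand sides over all models, and let $g(x)$ be the integral of $h$ over the slice of $\Lambda$ at $x$. Then $L^3=3\int g$, and $S_X(F)\geqslant2$ means that $\int xg\geqslant0$.

The point $(x,r)=(1,0)$ is interior to $\Lambda$, and the largest $d_{\mathbf w}$ is even. So $\alpha\leqslant\gamma$ in every condition. The point $(1,1)$ is not interior, because $C$ is marked. So some condition has $\alpha+\beta\geqslant2\gamma$, and then $\beta\geqslant\alpha$. It follows that $|r|\leqslant\max\{2-x,1\}$ on the part of $\Lambda$ with $x\geqslant0$.

If $x\geqslant0$ and $|r|\leqslant2-x$, the reflection $(x,r)\mapsto(-x,r)$ keeps a point of $\Lambda$ inside $\Lambda$ and does not decrease $h$. Thus $g(x)\leqslant g(-x)$ for $0\leqslant x\leqslant1$.

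Suppose that some model has $\alpha>0$. Then one has $\alpha=2$, so $h\leqslant2-x$ by symmetry. Take $x\in(1,2)$ whose slice is $[-r_0,r_0]$ with $0<r_0\leqslant1$. Then $g(x)\leqslant2r_0(2-x)$. The slice at $-x$ contains the segment $|r|\leqslant\min\{r_0,2-x\}$, on which $h\geqslant2(1-|r|/r_0)$ by concavity. This gives $g(-x)>g(x)$. So $\int xg<0$, which is a contradiction.

Thus all models have $\alpha=0$. Then $d=2$ and $h=2-j|r|$ for an integer $j\geqslant0$. Since $\Lambda$ is bounded, some outer divisor has $\alpha=1$, so $|r|\leqslant2-x$ on $\Lambda$. The reflection now gives $\int xg\leqslant0$. Hence $\delta=1$ and $\Lambda$ is symmetric in $x$. So $\Lambda=\{|x|+|r|\leqslant2,\ |r|\leqslant r_0\}$, where $r_0\in\{1,2\}$ if $j\leqslant1$, and $r_0=2/j$ otherwise. We have
$$
L^3=12\int_0^{r_0}(2-jr)(2-r)\,dr.
$$

If $j=0$, then $X_0$ is $(\PP^1)^3$ or $\PP^1\times S_6$. These are rigid and K-polystable, so (a) holds.

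If $j=1$, exactly two points of $Z$ carry more than one vertical divisor, so $X_0$ is toric. For $r_0=2$ its polytope is twice a lattice octahedron, and $X_0=\{z_1z_2=z_3z_4=z_5z_6\}\subset\PP^5$. For $r_0=1$ it is the blowup of this 3-fold at two opposite nodes. These nodal 3-folds belong to Families \textnumero 1.14 and \textnumero 4.2, of degrees $32$ and $28$. So (b) holds.

If $j\geqslant2$, then $L^3=48/j-16/j^2$. This is an even integer, so $j=2$. The edge $r=1$ of $\Lambda$ then gives a complete curve in $X_0$. The two ends of the edge give charts $\{z_1z_2=z_3^2\}\times\mathbb{A}^1_\zeta$ that cover this curve and are glued by $(z_i,\zeta)\mapsto(\zeta z_i,\zeta^{-1})$. So the sheaf $\mathcal{T}^1$ of local deformations is $\OO_{\PP^1}(-2)$ on the curve, and every deformation of $X_0$ is locally trivial along it. This is impossible, because $X$ has isolated singularities.
\end{proof}

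\begin{lemma}
If $a=b=1$ and no curve is marked, then \textup{(a)} or \textup{(b)} holds.
\end{lemma}

\begin{proof}
There are no outer divisors. Let $\mathcal{E}$ be the rank two bundle on $Z$ whose local sections are the linear polynomials that are regular along all vertical divisors. Then $H^0(\mathcal{E})=0$, because regular functions on $X_0$ are constant.

We claim that $H^1(\mathcal{E})=0$. Let $Q=-\frac1m\min\mathrm{div}\varphi$, where the minimum is over forms of weight $3$. On a suitable smooth model of $F$, the divisor $Q$ is nef and big and has simple normal crossing support. As no curve is marked, $\mathrm{div}\eta+\lceil Q\rceil$ has degree one on $\ell$. By \eqref{eq:order}, a local section $\psi$ of its direct image satisfies $w(\psi\chi)>-1$ for all $w$. So this direct image is a rank two subsheaf of $\mathcal{E}$. Its $H^1$ vanishes by the Kawamata--Viehweg theorem, which proves the claim.

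Hence $\mathcal{E}\simeq\OO(-1)^{2}$ and $\PP(\mathcal{E})=Z\times Z'$ with $Z'\simeq\PP^1$. An orbit of $k$ horizontal rulings gives an invariant line bundle of degree $-k$ on $Z$, so $k$ is even.

A vertical divisor over $p$ is a monomial valuation in some basis of $\mathcal{E}_p$, with integer weights $\alpha_1\geqslant\alpha_2\geqslant0$. Since $d_{\mathbf w}=2-N^2$, every model satisfies $2\leqslant d_{\mathbf w}=4-\sum_p(\alpha_1+\alpha_2)$. So non-zero weights occur over at most one orbit $\{p,p'\}$, and they equal $(1,0)$. The corresponding divisors give $k\geqslant0$ points in each of the two fibres of $Z\times Z'$ over $p$ and $p'$. Each of them requires a form to have multiplicity at least $m$ at its point.

Suppose that we can pick two of these points in each fibre so that no two of the four lie on the same horizontal ruling. Then the curves of class $-K-\ell$ through the four points have no fixed component. Write $K+B+h_0\ell\equiv0$ on $Z\times Z'$, and let $e_1,e_2,e_1',e_2'$ be the multiplicities of $B$ at these points. Intersecting, we get $e_1+e_2+e_1'+e_2'\leqslant6-2h_0$. But \eqref{eq:B} gives $h_0+e_i+e_i'-2>1$ for $i=1,2$, which is a contradiction.

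The number of horizontal rulings that contain two of the points is even. So either $k\leqslant1$, or $k=2$ and the four points lie on two horizontal rulings. In each case the valuations with weights $(0,0)$ are divisors on $X_0$. For $k\leqslant1$ this follows from the definition of $\mathcal{E}$. For $k=2$, the equation of the two rulings would otherwise give a non-constant regular function on $X_0$.

View $Z$ and $Z'$ as skew lines in $\PP^3$, and our points as $2k$ lines joining them. We have shown that $R_m$ consists of the polynomials of degree $4m$ on $\PP^3$ with multiplicity at least $m$ along these lines. So $X_0$ is $\PP^3$, its blowup along two skew lines, or its blowup along a cycle of four lines. Each configuration has a symmetry that swaps $Z$ and $Z'$. Hence $S_X(F)=2$ and $\delta=1$. In the first two cases $L^3\geqslant44$, so (a) holds. In the last case $X_0$ is a nodal member of Family \textnumero 2.25, so (b) holds.
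\end{proof}

\section{Fano 3-folds destabilized by a surface}
\label{sec:surface}

In this section we assume that $X$ satisfies neither (a) nor (b) of Proposition~\ref{prop:curve}. Then (c) holds for every invariant divisor that computes $\delta$ and is centred on a curve.

\begin{lemma}
An invariant surface in $X$ computes $\delta$.
\end{lemma}

\begin{proof}
The centre of the divisor in Theorem~\ref{thm:minimizer} is not a point, so we may assume that it is a curve $Z$. Let $\mathcal{V}$ be the set of invariant valuations that compute $\delta$ and are monomial with weights $(t,1)$, for some real $t\geqslant1$, in some parameters of $\OO_{X,Z}$. It is not empty.

We claim that $\mathcal{V}$ has no maximal element. Take $v\in\mathcal{V}$. Its graded ring is generated by finitely many monomials in suitable $y_1,y_2$. This follows from (c) if $t$ is rational, and from Theorem~\ref{thm:minimizer} otherwise. Lift $y_1,y_2$ to invariant parameters, and let $v_s$ be the monomial valuation with weights $(s,1)$. Lift the generators as well. Their initial terms do not change for $s$ close to $t$. Using bases made of products of these lifts, we get an affine function $\lambda$ such that
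$$
\lambda(s)\leqslant S_X(v_s)\leqslant(s+1)/\delta
$$
for $s$ near $t$, with equalities at $s=t$. The two affine functions must coincide. So $v_s\in\mathcal{V}$ for $s$ slightly larger than $t$, which proves the claim.

Take a maximal chain in $\mathcal{V}$. If $t$ were bounded on it, its supremum would lie in $\mathcal{V}$ by continuity of $S_X$, and would be maximal. So $t\to\infty$, and the chain determines an invariant smooth formal curve $\gamma=\{y_1=0\}$ in the completion of $\OO_{X,Z}$.

By \cite[Theorem~5.1]{BJ}, there is a constant $C$ such that some section of $mL$ has $v\geqslant mS_X(v)-CA_X(v)$, for all $v$ and all large $m$. Here $S_X(v)\geqslant A_X(v)=t+1$. Fixing $m>C$, we find sections of $mL$ with arbitrarily large order of vanishing on $\gamma$. So one of them vanishes on $\gamma$, and $\gamma$ is a branch of an invariant surface $S$. Since Okounkov bodies are bounded, there is a constant $C'$ with $v(f)\leqslant t\ord_S(f)+C'm$ for all $m$ and all non-zero $f\in H^0(mL)$. Thus $(t+1)/\delta\leqslant tS_X(S)+C'$, and $S_X(S)\geqslant1/\delta$.
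\end{proof}

Any surface $S$ that computes $\delta$ equals $\Proj\bigoplus R_{m,0}$ for its own degeneration $X_0$. So it is normal and rational.

\begin{lemma}
An invariant surface $S$ with $h^0(\OO_X(S))=1$ computes $\delta$.
\end{lemma}

\begin{proof}
Suppose that the surface found above moves in a pencil defined over $\Bbbk$. Every member is prime, since a proper component would have $S_X>1/\delta$. So every member computes $\delta$. Let $S$ and $S'$ be general invariant members. Let $\tau$ be the largest $u$ such that $L-uS$ is pseudo-effective.

\emph{Suppose that $\tau\leqslant2$.} Pass to the small modification of $X$ on which $-S$ is relatively ample. Let $g(u)$ be the restricted volume of $L-uS$ on $S$. Since $S\sim S'$, the function $g$ is non-increasing, and it strictly decreases near $0$ unless $S\cap S'=\varnothing$. So $1\leqslant S_X(S)\leqslant\tau/2$, which forces $\tau=2$, $g$ constant, and $S\cap S'=\varnothing$. Then $S$ is nef, the modification is trivial, and the pencil gives a morphism $X\to\PP^1$.

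A curve on which $L-uS$ is negative would meet $S$, and this would make $g(u)<g(0)$. So $L-2S$ is nef. It defines a fibration onto a surface whose general fibre $C$ has $2S\cdot C=L\cdot C=2$. Hence $X\simeq S\times\PP^1$. The pointless del Pezzo surface $S$ is K-polystable by \cite[Theorem~A]{ACKM1}, so $X$ is K-polystable by \cite{ZhuangP}. This contradicts our assumption.

\emph{Thus $\tau>2$.} Let $X_0$ be the degeneration induced by $S$, and let $S_0'$ be the limit of $S'$. Since $S_0'\sim S$ on $X_0$ and $\delta(X_0)=\delta$, the divisor $S'_0$ is prime. It is not pointwise fixed by $\Gm$, since that would give $\tau=2$. So it restricts to an invariant divisorial valuation of $\bar\Bbbk(S)$, whose centre must be a curve $Z\subset S$. As in \eqref{eq:outer}, it imposes a condition $1+c_1(e_Z-1)-c_2(u-1)\geqslant0$ on the restrictions to $S$ of the divisors in $|L-uS|_\QQ$. Here $e_Z$ is the multiplicity along $Z$, the numbers $c_1\geqslant1$ and $c_2\geqslant0$ are integers, and $c_2=0$ exactly when $Z\subset S'$.

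Suppose that $Z\subset S'$. By \eqref{eq:basis}, the exceptional divisor $E$ of the ordinary blowup of $Z$ computes $\delta$, and $(X,S+S')$ is log canonical at a general point of $Z$. So the members of the pencil cut out infinitely many horizontal curves $P$ on $E$. On the degeneration induced by $E$, each of the divisors $D_P$ has $S$-invariant at least $S_X(S)=1/\delta$. By (c), there is also a marked curve. Take bases of forms compatible with two such curves $P$ that are not marked. The marked curve contributes a positive amount to their mean weight, so $S_X(E)>2/\delta$. This is impossible.

Hence $c_2\geqslant1$, and $e_Z\geqslant1$ for $u=2$. The member $S$ is general and $Z$ is not a base curve of the pencil. So, by Bertini's theorem, $Z$ lies on a unique surface $S''$ of the stable base locus of $L-2S$, and $S''$ has multiplicity at least $1$ in every member of $|L-2S|_\QQ$. This surface is invariant and does not move. By convexity, its asymptotic multiplicity in $L-\frac2\delta S$ is at least $1/\delta$. Then $S_X(S'')\geqslant1/\delta$ by \eqref{eq:basis}.
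\end{proof}

We fix such a surface $S$. The next lemma completes the proof of Theorem~\ref{thm:isolated}.

\begin{lemma}
One has $S\simeq\PP^1\times\PP^1$, and $L|_S$ has degree $(1,j)$ with $j\leqslant3$.
\end{lemma}

\begin{proof}
The sequence $0\to\OO_X\to\OO_X(S)\to\omega_S\otimes L\to0$ gives $H^0(\omega_S\otimes L)=0$. By Riemann--Roch on a resolution, $(S,L|_S)$ has sectional genus zero. So $S$ is a surface of minimal degree \cite{TFujita}. A plane, a Veronese surface or a cone would have a $\Bbbk$-point. Hence $S$ is the scroll $\PP(\OO(a_1)\oplus\OO(a_2))$ with $1\leqslant a_1\leqslant a_2$.

If $a_1<a_2$, the negative section is a pointless conic, so $a_1$ and $a_2-a_1$ are even. Therefore it is enough to exclude the case $a_1\geqslant2$, $a_2\geqslant4$.

Let $Z$ be a section of degree $a_1$. Consider the Okounkov body of $L$ for the flag given by $S$, $Z$ and a very general point of $Z$, with coordinates $(s,t,z)$. It is closed under lowering $z$ to zero. Its barycentre has $\bar s=1/\delta$. Also $\bar t\leqslant1/\delta$, because $\bar t$ is the $S$-invariant of a prime divisor on the degeneration induced by $S$. On the body we have
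$$
z\leqslant\big(L|_S-s(K_S+L|_S)-tZ\big)\cdot Z=a_1-(a_1-2)s+(a_2-a_1)(t-s).
$$
The right hand side is at most $2$ at the barycentre, so $\bar z\leqslant1$. On the other hand, the body contains $(0,1,a_2)$, so $\bar z\geqslant a_2/4\geqslant1$. Hence it is a pyramid with apex $(0,1,4)$ and base in $\{z=0\}$. This is impossible, because it also contains $(0,0,a_1)$.
\end{proof}

The last lemma completes the proofs of the Main Theorem and Theorem~\ref{thm:pointless}.

\begin{lemma}
If $X$ is terminal and $S$ is $\QQ$-Cartier, then $X$ is one of the 3-folds $(1)$--$(8)$, and $\delta<1$.
\end{lemma}

\begin{proof}
The surface $S$ is Cartier by \cite[Lemma~5.1]{Kawamata88}, so $X$ is smooth along $S$. Its normal bundle is $\OO(-1,j-2)$. Let $\widetilde X\to X$ be a small $\QQ$-factorialization over $\bar\Bbbk$. We use the classification of extremal contractions of factorial terminal 3-folds \cite{Cutkosky}. Set $M=L-S$, so that $M|_S=-K_S$. Let $\tau>1$ be the pseudo-effective threshold of $S$.

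Suppose that $0<u\leqslant1$ and $L-uS$ is nef. The image of $S$ in the ample model of $L-uS$ is the normal surface $\Proj\bigoplus R_{m,mu}$. The map from $S$ to it is finite and birational, hence an isomorphism. So an extremal contraction that is trivial on $L-uS$ and positive on $S$ has fibres of dimension at most one. It is therefore the blowup of a curve, and its non-trivial fibres $C$ have $L\cdot C=S\cdot C=1$. This gives $u=1$. It follows that $M$ is nef.

Run the Minimal Model Program on $\widetilde X$ over the ample model of $M$. By the same argument, every step is the blowup of a curve in the image of $S$, and this image is isomorphic to $S$. We arrive at a 3-fold $V\supset S$ on which $M$ is positive on every curve that meets $S$. No curve is blown up twice, since otherwise $\widetilde X$ would contain a surface covered by $K$-trivial curves. So $X$ is the anticanonical model of the blowup of $V$ along a reduced invariant curve $\Gamma\subset S$, which may be empty.

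The normal bundle of $S$ in $V$ is $\OO(-p,-q)$, where $(p,q)=(1,2-j)-\deg\Gamma$. Since $S(\Bbbk)=\varnothing$, every line bundle on $S$ defined over $\Bbbk$ has degree $(0,0)$ or $(1,j)$ modulo $2$. This applies to $(p,q)$.

Take an extremal ray of $V$ that is positive on $S$ and computes the nef threshold of $-K_V-uS$. All its curves have $-K_V\cdot C=M\cdot C+S\cdot C\geqslant2$. If its contraction were birational, it would be the blowup of a smooth point, and $S$ would contain a $(-1)$-curve. So it is of fibre type, and $-K_V-uS$ is nef for $1\leqslant u\leqslant\tau$. The inequality $S_X(S)\geqslant1$ now reads
$$
I:=\int_0^{\tau-1}2x(2+px)(2+qx)\,dx\ \geqslant\ \int_0^12x(2-x)\big(2+(j-2)x\big)\,dx=1+\frac{5j}6.
$$
If $\min\{p,q\}\leqslant-2$, then $\tau\leqslant2$ and $I\leqslant\frac53$, which is too small. So $p,q\in\{-1,0,1\}$. The contraction is then of one of the following types.
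\begin{itemize}
\item A $\PP^1$-bundle with section $S$. Then $\tau=2$ and $V=\PP(\OO\oplus\OO(p,q))$, since $H^1(\OO(p,q))=0$.
\item A del Pezzo fibration whose fibres meet $S$ in a ruling. Then $\tau=3$, and $V=\PP(\OO\oplus\OO(e)^2)$ is a $\PP^2$-bundle over $\PP^1$, where $\{p,q\}=\{-1,-e\}$.
\item A contraction to a point. Then $\tau=3$, $p=q=-1$, and $V$ is a quadric.
\end{itemize}
If $\tau=3$ and $p=q=-1$, the ample model of $M$ is a quadric with hyperplane section $S$. It is smooth, since a vertex would give a $\Bbbk$-point of $X$. Up to symmetry, the remaining possibilities are these.
$$
\begin{array}{c|c|c|c|c}
j&(p,q)&\tau&I&X\\ \hline
1&(1,1)&2&43/6&(4)\\
1&(0,0)&2&4&(5)\\
1&(1,-1)&2&7/2&(8)\\
1&(1,-1)&3&8&(7)\\
1&(-1,-1)&3&8/3&(3)\\
1&(-1,-1)&2&11/6&\text{\textnumero 4.2}
\end{array}
\qquad
\begin{array}{c|c|c|c|c}
j&(p,q)&\tau&I&X\\ \hline
2&(1,0)&2&16/3&(1)\\
2&(0,0)&2&4&(2)\\
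2&(-1,0)&3&16/3&(2)\\
2&(-1,0)&2&8/3&\PP^1\times S_6\\
3&(1,-1)&3&8&(6)\\
3&(1,-1)&2&7/2&\text{\textnumero 3.25}
\end{array}
$$
In cases (1)--(8) the inequality is strict, so $\delta<1$. The 3-fold $\PP^1\times S_6$ and the smooth member of Family \textnumero 3.25 are toric with vanishing Futaki character, hence K-polystable.

It remains to exclude the last row on the left. Here $\delta=1$, and $\Gm$ acts on $X$ over $\Bbbk$, fixing $S$ pointwise, with zero Futaki invariant. As $X$ is not K-polystable, \cite[Theorem~1.1]{Zhuang} gives an invariant $\Gm$-stable divisor over $X$ that computes $\delta$ and is not induced by this action. It restricts to a divisorial valuation on $S$, whose centre is an invariant curve $C$. Twisting by $\Gm$ does not change $A_X-S_X$ \cite{Li}. So the surface $D$ swept out by the orbits that end on $C$ has $S_X(D)=1$.

The curve $C$ is not a ruling, so its degree is at least $(1,1)$. For $|x|\leqslant1$, the restriction of $|L-(1+x)S|_\QQ$ to $S$ has moving part of degree $(2-|x|,2-|x|)$ and fixed part $\max\{x,0\}\Gamma$. Therefore
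$$
S_X(D)\leqslant\frac3{28}\int_{-1}^12(2-|x|)^2\Big(\frac{2-|x|}3+\max\{x,0\}\Big)dx=\frac{41}{56},
$$
which is a contradiction.
\end{proof}

\section{Examples of singular Fano 3-folds not satisfying Condition $(\mathbf{A})$}
\label{sec:examples}

Actions without fixed points on 3-folds of types (1)--(8) are given in \cite[Section~5]{ACKM2}. We first show that the three new families occur.

Let $A\simeq(\mathbb{Z}/2\mathbb{Z})^2$ act on a projective space whose coordinates come in pairs $x_1,x_2,y_1,y_2,\dots$. One generator swaps the indices $1$ and $2$, and the other changes the signs of the coordinates with index $2$. The two matrices anticommute, so $A$ fixes no point.

\begin{example}
Let $X_\lambda\subset\PP^5$ be the $A$-invariant 3-fold
$$
x_1y_1+y_2^2+z_1^2+\lambda z_2^2=x_2y_2+y_1^2+\lambda z_1^2+z_2^2=0.
$$
Scaling $(x_i,y_i)\mapsto(t^{-1}x_i,ty_i)$ gives a degeneration that removes $y_1^2$ and $y_2^2$ and creates two more nodes. For $\lambda\in\{1,2\}$ the limit is K-polystable by \cite{SS}. So $X_\lambda$ is a strictly K-semistable member of Family \textnumero 1.14.

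For $\lambda=1$, blow up the two nodes on the line $\{x_1=x_2=y_1=y_2=0\}$. The result degenerates to a toric Fano 3-fold with a centrally symmetric polytope and more nodes. So it is a strictly K-semistable member of Family \textnumero 4.2.
\end{example}

\begin{example}
Let $X$ be the blowup of $\PP^3$ along the pair of conics $\{x_1x_2=x_1^2+x_2^2+y_1^2+y_2^2=0\}$. It has two nodes and is $A\QQ$-factorial. Scaling $x_1$ and $x_2$ degenerates it to the blowup along a cycle of four lines, which is toric with vanishing Futaki character. So $X$ is a strictly K-semistable member of Family \textnumero 2.25.
\end{example}

The remaining examples show that our hypotheses cannot be dropped.

\begin{example}
Let $X$ be the blowup of $\PP^3$ along the $A$-invariant chain of three lines $\{x_1x_2=x_1y_2=x_2y_1=0\}$. It is a Fano 3-fold of degree $38$ with two nodes, so it is K-unstable by Lemma~\ref{lem:volume}. It is not $A\QQ$-factorial, and it is not among (1)--(8).
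\end{example}

\begin{example}
Let $Y$ be the quotient of $(\PP^1)^3$ by $(r,s,t)\mapsto(-r,-s,-t)$. Let $X$ be the blowup of $Y$ at the singular points $(0,0,0)$ and $(\infty,\infty,0)$. Then $X$ is a $\QQ$-factorial terminal toric Fano 3-fold that is not Gorenstein. Its polytope is a cube with two corners of one face cut off, so $X$ is K-unstable. The commuting involutions $(r,s,t)\mapsto(-r,s,t)$ and $(r,s,t)\mapsto(1/r,1/s,t)$ have no common fixed point on $X$.
\end{example}

\begin{example}
The K-unstable 3-fold $\PP^1\times\PP(1,1,2)$ has non-isolated canonical Gorenstein singularities, and $A$ acts on its first factor without fixed points. All its curves have even anticanonical degree, so the conclusion of Theorem~\ref{thm:isolated} fails for it.
\end{example}

\end{document}
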